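# A short proof of the Ng–Winter classification of embeddings of C(X)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Winter classified the unital embeddings of $C(X)$ into simple $\mathcal Z$-stable C\*-algebras of real rank zero by $KL$ and traces. We give a direct proof of both their existence theorem and their uniqueness theorem, for every compact metric space $X$. All traces are handled at once by one explicit family of disjoint open subsets of $X\times[0,1]$. The remaining inputs are classical facts about projections, unitaries and $KK$-theory.

## 1. Introduction

Throughout, $X$ is a nonempty compact metric space, $C=C(X)$, and $T(A)$ is the set of tracial states of $A$. Call a C\*-algebra $A$ *admissible* if it is unital, separable, simple, infinite-dimensional and of real rank zero, and is either

- exact, of stable rank one, with $K_0(A)$ weakly unperforated, or
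- purely infinite.

Every unital separable simple exact $\mathcal Z$-stable algebra of real rank zero is admissible [GJS, Ro].

**Theorem.** *Let $A$ be admissible.*

**(E)** *Let $\alpha\in KL(C,A)$ satisfy $\alpha[1]=[1]$. Let $\tau\mapsto\lambda_\tau$ be a continuous affine map from $T(A)$ to the faithful states of $C$. Suppose that $\tau_*(\alpha[p])=\lambda_\tau(\operatorname{Tr}p)$ for all $\tau\in T(A)$ and all projections $p$ in matrix algebras over $C$. Then there is a unital embedding $\phi:C\to A$ with $KL(\phi)=\alpha$ and $\tau\circ\phi=\lambda_\tau$ for all $\tau$.*

**(U)** *Suppose that $A$ is $\mathcal Z$-stable. Two unital embeddings $\phi,\psi:C\to A$ are approximately unitarily equivalent if and only if $KL(\phi)=KL(\psi)$ and $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(A)$.*

This contains Theorems 0.1 and 0.2 of Ng and Winter [NW], where $X$ is path connected and $A$ is nuclear. As there, (E) does not assume $\mathcal Z$-stability. Infinite-dimensionality is implicit in [NW, Theorem 0.1] and is necessary, since $C[0,1]$ does not embed in $M_n$.

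### Previous proofs

Uniqueness was proved by Dadarlat for purely infinite targets [D], by Gong and Lin for targets with a unique trace [GL], and by Lin for targets of tracial rank zero [L3].

Ng and Winter first embed an AH algebra with the same invariant into $A$, by a theorem of Lin. They then use the Elliott–Gong structure theory, Li's approximation theorem for positive maps, Lin's existence and uniqueness theorems for almost multiplicative maps, and a uniform stable uniqueness theorem of Gong and Lin. Their own main technical step is a tracial approximation, proved with covering dimension and an iterative exhaustion.

Matui [M] simplified the uniqueness proof for targets of tracial rank zero, and also treated finitely many extremal traces. He observed that exactness suffices in [NW].

The most general result for nuclear $\mathcal Z$-stable targets is due to Carrión, Gabe, Schafhauser, Tikuisis and White [CGSTW, Theorem B], building on [Sc]. It allows every unital separable nuclear domain satisfying the UCT. Its proof classifies maps into a uniform tracial sequence algebra, and then classifies their lifts along the trace-kernel extension. This needs complemented partitions of unity, the Elliott–Kucerovsky absorption theorem and a $KK$-uniqueness theorem. Szabó has since proved $KK$-uniqueness in general [Sz]. The recent results for monotracial targets in [HW, ELN] also use the trace-kernel method.

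### What is new

The contribution is the proof. It uses none of the results just listed, and it treats finite and purely infinite targets together. There are three steps.

1. From the traces alone we build a nested sequence $\sigma$ of finite-dimensional homomorphisms. A short argument on $X\times[0,1]$ shows that every embedding with these traces contains $\sigma$ (Lemma 2). This replaces Section 2 of [NW] and is the only step that needs $\mathcal Z$-stability.
2. The corner $B$ of the sequence algebra left over by $\sigma$ is so small that $\sigma$ contains an infinite diagonal representation over $B$ (Lemma 3). Stable existence and uniqueness over $B$, which we prove in Lemma 4, therefore give existence and uniqueness in the sequence algebra. No bounds on multiplicities and no partially defined maps on $K$-theory are needed.
3. The $K$-theory of the sequence algebra is that of $B$ plus a divisible summand (Lemma 5). This transfers the $KK$-data to $B$.

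Several ideas are borrowed. Splitting off a large finite-dimensional summand and applying stable uniqueness is the strategy of [D, GL, L3]. The sets in Lemma 2 are those of inverse transform sampling, and they play the role of tracial projectionization in [CETW]. Moving a $KK$-problem into a tracially null part of a sequence algebra is an idea of [Sc]. The final reindexing argument is of the kind used in [Ga]. The sources of Lemma 4 are given with that lemma.

## 2. Standard facts

Fix an admissible $A$. For $g\in K_0(A)$ put $\hat g(\tau)=\tau_*(g)$, and use the same notation for projections. Inequalities between functions on $T(A)$ are pointwise. **If $A$ is purely infinite, then $T(A)=\emptyset$ and all such inequalities hold vacuously.**

### Projections and unitaries

Projections here lie in matrix algebras over $A$.

**(P1)** Nonzero projections with the same $K_0$-class are Murray–von Neumann equivalent. In particular, let $(q_i)$ and $(r_i)$ be finite orthogonal families of nonzero projections in $A$, neither summing to $1$, with $[q_i]=[r_i]$. Then some unitary $u\in A$ satisfies $uq_iu^*=r_i$ for all $i$.

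**(P2)** Let $p\ne0$ be a projection, and let $g_1,\dots,g_m\in K_0(A)$ satisfy $\hat g_i>0$ and $\sum\hat g_i<\hat p$. Then there are orthogonal nonzero projections $q_i\le p$ with $[q_i]=g_i$ and $\sum q_i\ne p$.

**(P3)** The functions $\hat g$ are uniformly dense in the real continuous affine functions on $T(A)$.

**(P4)** For a nonzero corner $D=pM_k(A)p$, the map $U(D)/U_0(D)\to K_1(A)$ is bijective. Each element of $U_0(D)$ is a limit of unitaries with finite spectrum, and so is a product of two exponentials $\exp(is)$ with $s=s^*$ and $\|s\|\le4$.

**(P5)** For $a\in A_+$, the algebra $\overline{aAa}$ has an increasing sequence of projections as an approximate unit.

For (P1)–(P3) see [B, §§6.5, 6.8, 6.9] and [H], or [C] in the purely infinite case. For (P4) see [Ri, C, L1], and for (P5) see [BP].

### The Jiang–Su algebra

**(Z)** The algebra $\mathcal Z$ has a unique tracial state. There is a unital embedding $\zeta:C[0,1]\to\mathcal Z$ on which this trace is Lebesgue measure [Ro, Theorem 2.1]. If $A$ is $\mathcal Z$-stable, there is an isomorphism $\gamma:A\otimes\mathcal Z\to A$ such that $a\mapsto\gamma(a\otimes1)$ is approximately unitarily equivalent to $\mathrm{id}_A$ [JS, TW].

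### KK-theory

Let $B$ be any unital C\*-algebra. Elements of $KK(C,B)$ are represented by *cycles* $(\rho_0,\rho_1,F)$. Here $\rho_0,\rho_1$ are representations of $C$ on countably generated Hilbert $B$-modules, and $F$ is an adjointable operator which is a unitary intertwiner from $\rho_0$ to $\rho_1$ modulo compact operators. We take all representations in cycles to be unital, as we may after compressing by $\rho_i(1)$.

A cycle is *degenerate* if $F$ is exactly a unitary intertwiner. It is then isomorphic to some $(\rho,\rho,1)$. An *operator homotopy* is a family of cycles with fixed representations and norm-continuous $F$. We write $[\phi]$ for the $KK$-class of a homomorphism.

**(K1)** A cycle has class zero if and only if, after adding a degenerate cycle, it is operator homotopic to a degenerate cycle [B, Theorem 18.5.3].

Fix a dense sequence $y_1,y_2,\dots$ in $X$ in which every term occurs infinitely often. On $H_B=\ell^2(\mathbb N,B)$ put
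$$\pi(f)=\operatorname{diag}(f(y_1),f(y_2),\dots).$$

**(K2)** (Kasparov's Voiculescu theorem [K].) For every unital representation $\rho$ of $C$ on a countably generated Hilbert $B$-module $\mathcal E$, there are unitaries $W_n:\mathcal E\oplus H_B\to H_B$ such that, for each $f$, the operators $W_n(\rho\oplus\pi)(f)W_n^*-\pi(f)$ are compact and tend to $0$ in norm.

**(K3)** (The UCT [RS].) There is an exact sequence, natural in $B$,
$$0\to\operatorname{Ext}(K_*(C),K_{*+1}(B))\to KK(C,B)\to\operatorname{Hom}(K_*(C),K_*(B))\to0 .$$

An extension of abelian groups is *pure* if it splits over every finite cyclic subgroup of the quotient. The group $KL(C,B)$ is $KK(C,B)$ modulo the subgroup $\operatorname{Pext}$ of pure extensions. By [DL], this agrees with the definition by total $K$-theory used in [NW].

**(K4)** For any abelian group $G$, the group $\prod_{\mathbb N}G/\bigoplus_{\mathbb N}G$ is algebraically compact, meaning that every pure extension with this kernel splits [F, §42]. This property passes to direct summands.

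## 3. A finite-dimensional model for the traces

Let $A_\infty=\ell^\infty(A)/c_0(A)$, and let $\iota:A\to A_\infty$ be the embedding as constant sequences. Projections and unitaries in $A_\infty$ lift to sequences of projections and unitaries.

Fix a continuous affine map $\lambda$ from $T(A)$ to the faithful states of $C$. Write $\lambda(f)$ for the function $\tau\mapsto\lambda_\tau(f)$, and put
$$\omega_n(f)=\sup\{|f(x)-f(y)|:\operatorname{dist}(x,y)\le1/n\}.$$

For each $n$, choose a finite partition of unity on $X$ whose supports have diameter at most $1/n$. Multiply the first $n$ partitions together and discard zero products. This gives partitions of unity $(h_i)_{i\in I_n}$, with disjoint index sets $I_n$, such that each $h_i$ with $i\in I_n$ is the sum of its *children* $h_j$, $j\in I_{n+1}$. Choose points $x_i$ with $h_i(x_i)>0$. By faithfulness, $\lambda(h_i)>0$.

**Lemma 1.** *For each $n\ge1$ there are orthogonal nonzero projections $(r_i)_{i\in I_n}$ in $A$, with $e_n:=1-\sum_{i\in I_n}r_i\neq0$, such that the following hold for $i\in I_n$.*

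*(a) $\hat r_i<\lambda(h_i)$.*

*(b) Let $R_i$ be the sum of the $r_j$ over the children $j$ of $i$. Then $r_i\le R_i$, and $R_i-r_i$ dominates $n$ orthogonal projections equivalent to $e_{n+1}$.*

*Proof.* For $n=1$, use (P3) to choose classes $g_i$ with $0<\hat g_i<\lambda(h_i)$, and apply (P2) with $p=1$.

Suppose level $n$ has been constructed. By (P3) and compactness of $T(A)$, choose $g_j$ for $j\in I_{n+1}$ with $0<\hat g_j<\lambda(h_j)$, so close to $\lambda(h_j)$ that $\delta:=1-\sum_j\hat g_j$ satisfies
$$(n+1)\delta<\lambda(h_i)-\hat r_i\qquad(i\in I_n).$$
Use (P2) to realize the $g_j$ by projections $r_j$. Then $\hat e_{n+1}=\delta>0$ and
$$\hat R_i\ge\lambda(h_i)-\delta>\hat r_i+n\,\hat e_{n+1}.$$
By (P2) and (P1), $R_i$ dominates a copy $q_i$ of $r_i$ and $n$ copies of $e_{n+1}$, all orthogonal. By (P1), some unitary carries every $q_i$ to $r_i$. Conjugate the whole of level $n+1$ by this unitary. ∎

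By (b), $e_{n+1}\le e_n$ and $\hat e_{n+1}\le1/n$. Define homomorphisms
$$\sigma_n(f)=\sum_{i\in I_n}f(x_i)r_i,\qquad\sigma=(\sigma_n)_n:C\to A_\infty,$$
and put $e=(e_n)_n=1-\sigma(1)$. The map $\sigma$ is isometric, because the points $x_i$, $i\in I_n$, are $1/n$-dense. We have
$$\|\sigma_m(f)(1-e_n)-\sigma_n(f)\|\le\omega_n(f)\qquad(m\ge n),\tag{1}$$
$$|\tau(\sigma_n(f))-\lambda_\tau(f)|\le\omega_n(f)+\|f\|\,\tau(e_n)\longrightarrow0 .\tag{2}$$
For (1), replace each point $x_j$ in $\sigma_m$ by $x_i$, where $i\in I_n$ is the ancestor of $j$. This changes $\sigma_m(f)$ by at most $\omega_n(f)$, and the resulting element times $1-e_n$ is $\sigma_n(f)$. For (2), use $\|f-\sum_i f(x_i)h_i\|\le\omega_n(f)$ and the fact that the positive functions $\lambda(h_i)-\hat r_i$ sum to $\hat e_n$.

Say that a unital homomorphism $\Phi:C\to A_\infty$ **contains $\sigma$** if
$$\Phi(f)(1-e)=\sigma(f)\qquad(f\in C).$$

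**Lemma 2.** *Let $A$ be $\mathcal Z$-stable, and let $\phi:C\to A$ be a unital embedding with $\tau\circ\phi=\lambda_\tau$ for all $\tau$. Then $\iota\phi$ is unitarily equivalent to a homomorphism containing $\sigma$.*

*Proof.* By (Z) we may replace $\phi$ by $\gamma(\phi(\cdot)\otimes1)$. This preserves traces and changes $\iota\phi$ by a unitary. Then $\phi$ extends, by means of $\zeta$, to an embedding $\tilde\phi:C(X\times[0,1])\to A$. Since $\mathcal Z$ has a unique trace, $\tau\circ\tilde\phi$ is the product measure $\lambda_\tau\times\mathrm{Leb}$.

Fix $n$, order $I_n$ linearly, and put
$$U_i=\Big\{(x,t)\in X\times[0,1]:\ \sum_{j<i}h_j(x)<t<\sum_{j\le i}h_j(x)\Big\}\qquad(i\in I_n).$$
These are disjoint nonempty open sets. The fibre of $U_i$ over $x$ has length $h_i(x)$. Hence, for every $\tau$,
$$(\lambda_\tau\times\mathrm{Leb})(U_i)=\lambda_\tau(h_i).$$

Let $A_i$ be the hereditary subalgebra of $A$ generated by $\tilde\phi(C_0(U_i))$. The $A_i$ are nonzero and mutually orthogonal, and $\|\tau|_{A_i}\|=\lambda_\tau(h_i)$. By (P5), $A_i$ contains nonzero projections $P_k$ such that $\hat P_k$ increases pointwise to $\lambda(h_i)$. Since $\lambda(h_i)>\hat r_i$ and $T(A)$ is compact, $\hat P_k>\hat r_i$ for some $k$.

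Thus (P2) gives nonzero projections $q_i\in A_i$ with $[q_i]=[r_i]$ and $\sum q_i\ne1$. By (P1) there is a unitary $u_n$ with $u_nq_iu_n^*=r_i$ for all $i\in I_n$.

On $U_i$ we have $h_i(x)>0$, so $|f(x)-f(x_i)|\le\omega_n(f)$. The element $(\phi(f)-f(x_i))q_i$ therefore has norm at most $\omega_n(f)$, and it lies in $A_i$. As the $A_i$ are orthogonal, the sum over $i$ obeys the same bound. Conjugating by $u_n$ gives
$$\|u_n\phi(f)u_n^*(1-e_n)-\sigma_n(f)\|\le\omega_n(f).$$
So $(u_n)_n$ is the required unitary. ∎

## 4. An infinite diagonal representation inside the model

Put $B=eA_\infty e$, and let $\kappa:B\to A_\infty$ be the inclusion. Let $\mathcal H=B\oplus H_B$, with coordinates numbered $0,1,2,\dots$. Its algebra $\mathcal K$ of compact operators is the closed span of the elements $b\otimes\varepsilon_{kl}$, where $b\in B$ and the $\varepsilon_{kl}$ are matrix units. Put
$$\Pi=0\oplus\pi,\qquad E=\Pi(C)+\mathcal K\subset\mathcal L(\mathcal H).$$
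Then $E$ is a C\*-algebra containing $1_{\mathcal H}$. Let $c:B\to E$ be the map $b\mapsto b\otimes\varepsilon_{00}$. Finally put $e^-=(e_{n-1})_n\in A_\infty$, with $e_0=1$.

**Lemma 3.** *There is a unital homomorphism $\theta:E\to A_\infty$ with $\theta c=\kappa$, $\theta\Pi=\sigma$ and $\theta(\mathcal K)\subset e^-A_\infty e^-$.*

*Proof.* For $1\le k\le n$, choose $i\in I_n$ with $h_i(y_k)>0$. Let $v_{k,n+1}$ be a partial isometry from $e_{n+1}$ onto its $k$-th copy under $R_i-r_i$, given by Lemma 1(b). For fixed $n$ the ranges are orthogonal and lie under $e_n-e_{n+1}$. Since each range lies under the chosen $R_i$,
$$\|(\sigma_{n+1}(f)-f(y_k))v_{k,n+1}\|\le\omega_n(f).$$
Put $v_k=(v_{k,n})_n\in A_\infty$, taking the finitely many undefined terms to be zero, and put $v_0=e$. Then
$$v_k^*v_l=\delta_{kl}e,\qquad e^-v_k=v_k,\qquad\sigma(f)v_0=0,\qquad\sigma(f)v_k=f(y_k)v_k\quad(k\ge1).$$
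So $\theta(b\otimes\varepsilon_{kl})=v_kbv_l^*$ defines a homomorphism $\mathcal K\to e^-A_\infty e^-$, and $\theta(\Pi(f)a)=\sigma(f)\theta(a)$ for $a\in\mathcal K$.

The operator $\Pi(f)$ is compact only when $f=0$. Hence $\theta(\Pi(f)+a)=\sigma(f)+\theta(a)$ is a well-defined homomorphism on $E$. It sends $1=\Pi(1)+c(e)$ to $(1-e)+e=1$. ∎

The next lemma holds for any unital $B$. It is a case of the stable uniqueness and existence theorems of [D, L2, DE]. The proof of (a) uses quasicentral approximate units as in Gabe and Szabó [GS]. The proof of (b) is the usual argument from Paschke duality; compare [T].

**Lemma 4.**

*(a) If $\phi,\psi:C\to B$ are unital homomorphisms with $[\phi]=[\psi]$, then $\phi\oplus\pi$ and $\psi\oplus\pi$ are approximately unitarily equivalent in $E$.*

*(b) If $\beta\in KK(C,B)$ and $\beta[1]=[1_B]$, there is a unital homomorphism $\chi:C\to E$ such that $\chi-\Pi$ takes values in $\mathcal K$ and $[\chi]=c_*\beta+[\Pi]$ in $KK(C,E)$.*

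*Proof.* (a) The cycle $(\phi,\psi,1)$ has class zero. By (K1), there are a unital representation $\rho$ and an operator homotopy $(\phi\oplus\rho,\psi\oplus\rho,F_t)$ such that $F_0=1$ and $F_1$ is a unitary conjugating $\phi\oplus\rho$ exactly to $\psi\oplus\rho$.

Modulo compacts these two representations coincide, and $F_t$ is a path of unitaries in their commutant. Hence
$$F_1\equiv\exp(is_1)\cdots\exp(is_m)\quad\text{modulo compacts},$$
where the $s_j$ are self-adjoint and commute with $(\phi\oplus\rho)(C)$ modulo compacts.

Let $(a_\nu)$ be a quasicentral approximate unit of the compacts, and put $s_{j,\nu}=(1-a_\nu)s_j(1-a_\nu)$. Then $s_{j,\nu}-s_j$ is compact, and $\|[s_{j,\nu},(\phi\oplus\rho)(f)]\|\to0$ for each $f$. The unitaries
$$w_\nu=F_1\exp(-is_{m,\nu})\cdots\exp(-is_{1,\nu})$$
are therefore compact perturbations of $1$, and $w_\nu(\phi\oplus\rho)(f)w_\nu^*\to(\psi\oplus\rho)(f)$.

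Take $W_n$ from (K2). The unitaries $(1_B\oplus W_n)(w_\nu\oplus1_{H_B})(1_B\oplus W_n)^*$ lie in $1+\mathcal K\subset E$. For large $n$ and $\nu$ they conjugate $\phi\oplus\pi$ arbitrarily close to $\psi\oplus\pi$ on any given finite set.

(b) Let $\mathrm{ev}(f)=f(y_1)1_B$ and $\pi^+=\mathrm{ev}\oplus\pi$. By permuting coordinates, $\pi^+$ is unitarily equivalent to $\pi$ and to every finite multiple of itself.

Represent $\beta-[\mathrm{ev}]$ by a cycle $(\rho_0,\rho_1,F)$. Add $(\rho,\rho,1)$, where $\rho=\rho_0^{\oplus\infty}\oplus\rho_1^{\oplus\infty}\oplus\pi$. Since $\rho_i\oplus\rho\cong\rho$, we obtain a representative of the form $(\rho,\rho,F)$. By (K2) we may assume that $\rho$ acts on $\mathcal H$ and agrees with $\pi^+$ modulo $\mathcal K$.

Scalar rotation matrices commute with $\rho\oplus\pi^+$ modulo compacts. Conjugating by them gives an operator homotopy from $F\oplus1$ to $1\oplus F$ over this representation. So $(\pi^+,\pi^+,F)$ also represents $\beta-[\mathrm{ev}]$.

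The index of $F$ is $(\beta-[\mathrm{ev}])[1]=0$, and the index map $K_1(\mathcal L(\mathcal H)/\mathcal K)\to K_0(B)$ is an isomorphism [B, §12.2]. So for some $k$ the image of $F\oplus1_k$ modulo compacts is connected to $1$ through unitaries, and thus lifts to a unitary. As $(\pi^+)^{\oplus(k+1)}\cong\pi^+$, we may assume that $F$ is unitary.

Put $\chi=F\pi^+(\cdot)F^*$. It is unital and agrees with $\Pi$ modulo $\mathcal K$, so it maps into $E$. The cycle $(\chi,\pi^+,1)$ represents $\beta-[\mathrm{ev}]$.

The image of this cycle under $c_*$ is $(\chi,\pi^+,1)$ acting on the Hilbert $E$-module $\mathcal H\otimes_cE\cong\mathcal K$. The module $\{\xi\in C([0,1],E):\xi(0)\in\mathcal K\}$ gives a homotopy to the same triple acting on $E$, whose class is $[\chi]-[\pi^+]$. Since $[\pi^+]=c_*[\mathrm{ev}]+[\Pi]$, we get $[\chi]=c_*\beta+[\Pi]$. ∎

## 5. The K-theory of the small corner

Let $G_i=\prod_{\mathbb N}K_i(A)/\bigoplus_{\mathbb N}K_i(A)$ for $i=0,1$. For a sequence $p=(p_n)$ of nonzero projections in $A$, put
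$$G(p)=\{(g_n)\in G_0:\text{ there is }k\in\mathbb N\text{ with }|\hat g_n|\le k\hat p_n\text{ for all large }n\}.$$
Lifting projections and unitaries and taking classes coordinatewise defines homomorphisms $K_i(pA_\infty p)\to G_i$. They are compatible with the inclusion $pA_\infty p\subset A_\infty$.

**Lemma 5.**

*(a) These maps identify $K_0(pA_\infty p)$ with $G(p)$ and $K_1(pA_\infty p)$ with $G_1$.*

*(b) The map $\kappa_*:KK(C,B)\to KK(C,A_\infty)$ is injective. Its image consists of the classes that send $K_0(C)$ into $G(e)$.*

*(c) The kernel of $\iota_*:KK(C,A)\to KK(C,A_\infty)$ is $\operatorname{Pext}$. Thus $\iota_*$ induces an injection $KL(C,A)\to KK(C,A_\infty)$.*

*Proof.* (a) The map on $K_1$ is surjective by (P4). If unitaries $u_n\in M_k(p_nAp_n)$ have trivial class for large $n$, then (P4) writes $(u_n)_n$ as a product of two exponentials. So the map is injective.

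If projections $q_n,q_n'\in M_k(p_nAp_n)$ have equal classes for large $n$, then $q_n\oplus p_n\sim q_n'\oplus p_n$ for those $n$, by (P1). So the map on $K_0$ is injective. Its range clearly lies in $G(p)$. Conversely, if $|\hat g_n|\le k\hat p_n$, then by (P2) the class $g_n+(k+1)[p_n]$ is represented by a projection in $M_{2k+2}(p_nAp_n)$. Hence $(g_n)$ is in the range.

For the remaining parts we first show that
$$G_0=G(p)\oplus V_p\quad\text{for some divisible subgroup }V_p.\tag{3}$$
For rational $t$, the number $t\,n!$ is an integer for large $n$. So $t\otimes(g_n)\mapsto(t\,n!\,g_n)$ defines a homomorphism $\mathbb Q\otimes G_0\to G_0$. Its image $D$ is divisible.

Given $(g_n)$, (P3) provides $g_n'$ with $|\hat g_n-n!\,\hat g_n'|<\hat p_n$. Hence $G_0=G(p)+D$. The group $G_0/G(p)$ is torsion-free by the definition of $G(p)$, so $G(p)$ meets every divisible subgroup in a divisible subgroup. In particular $D\cap G(p)$ has a complement $V_p$ in $D$. This proves (3).

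(b) By (3), $G(1)=G(e)\oplus(V_e\cap G(1))$, and the second summand is divisible. By (a), $\kappa$ therefore embeds $K_*(B)$ in $K_*(A_\infty)$ as a direct summand with divisible complement. So $\kappa$ induces an isomorphism on the Ext terms of (K3) and an injection on the Hom terms. The assertion follows by a diagram chase.

(c) By (a), (3) and (K4), the groups $K_i(A_\infty)$ are algebraically compact. Pushouts of pure extensions are pure, so $\iota_*$ kills $\operatorname{Pext}$.

Conversely, suppose $\iota_*x=0$. Inspecting coordinates shows that $K_*(A)\to K_*(A_\infty)$ is injective, and remains injective after reduction modulo any integer $m\ge2$. The first property puts $x$ in the Ext term of (K3). Since $\operatorname{Ext}(\mathbb Z/m,G)=G/mG$, the second shows that $x$ splits over every finite cyclic subgroup of $K_*(C)$. So $x$ is pure. ∎

## 6. Proof of the theorem

**Proposition 6.** *Let $\Phi,\Psi:C\to A_\infty$ contain $\sigma$ and satisfy $[\Phi]=[\Psi]$. Then $\Phi$ and $\Psi$ are approximately unitarily equivalent.*

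*Proof.* Taking adjoints in $\Phi(f)(1-e)=\sigma(f)$ shows that $e$ commutes with $\Phi(C)$. Hence
$$\Phi=\kappa\phi_0+\sigma=\theta\circ(\phi_0\oplus\pi)$$
for a unital homomorphism $\phi_0:C\to B$. Write $\Psi$ in the same way, with $\psi_0$. Then $\kappa_*[\phi_0]=\kappa_*[\psi_0]$, so $[\phi_0]=[\psi_0]$ by Lemma 5(b). Apply $\theta$ to the unitaries of Lemma 4(a). ∎

### Uniqueness

If $\phi$ and $\psi$ are approximately unitarily equivalent, they agree on traces, and $\iota\phi$ and $\iota\psi$ are unitarily equivalent. Lemma 5(c) gives $KL(\phi)=KL(\psi)$.

Conversely, suppose the invariants agree. The states $\lambda_\tau=\tau\circ\phi=\tau\circ\psi$ are faithful, because $A$ is simple and $\phi$ is injective. Build $\sigma$ from this $\lambda$. By Lemma 2, $\iota\phi$ and $\iota\psi$ are unitarily equivalent to homomorphisms containing $\sigma$. Their $KK$-classes agree by Lemma 5(c).

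By Proposition 6, $\iota\phi$ and $\iota\psi$ are approximately unitarily equivalent. Given a finite subset of $C$ and a tolerance, lift a suitable unitary of $A_\infty$ to a sequence of unitaries in $A$. Any sufficiently late term conjugates $\phi$ to within that tolerance of $\psi$ on the finite set. This proves (U). ∎

### Existence

Build $\sigma$ from the given $\lambda$. By Lemma 5(c), the class $\iota_*\alpha\in KK(C,A_\infty)$ is well defined.

*Step 1: a homomorphism into $A_\infty$.* Let $p\in M_k(C)$ be a projection. The function $\operatorname{Tr}p$ is locally constant, so $\operatorname{Tr}p=\sum_{i\in I_n}\operatorname{Tr}p(x_i)\,h_i$ for large $n$. For such $n$, the hypothesis on $\alpha$ shows that $g_n=\alpha[p]-[\sigma_n(p)]$ satisfies
$$\hat g_n=\sum_{i\in I_n}\operatorname{Tr}p(x_i)\,\big(\lambda(h_i)-\hat r_i\big),\qquad\text{so}\qquad0\le\hat g_n\le k\,\hat e_n .$$
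Thus $\iota_*\alpha-[\sigma]$ sends $K_0(C)$ into $G(e)$. By Lemma 5(b), it equals $\kappa_*\beta$ for some $\beta\in KK(C,B)$. It sends $[1]$ to $[e]$, so $\beta[1]=[1_B]$ by Lemma 5(a).

Take $\chi$ from Lemma 4(b) and put $\Phi=\theta\chi$. This is a unital homomorphism with
$$[\Phi]=\kappa_*\beta+[\sigma]=\iota_*\alpha .$$
By the Choi–Effros theorem, $\Phi$ lifts to a sequence of unital completely positive maps $\Phi_n:C\to A$. Since $\Phi(f)-\sigma(f)\in\theta(\mathcal K)\subset e^-A_\infty e^-$,
$$\|(\Phi_n(f)-\sigma_n(f))(1-e_{n-1})\|\to0\qquad(f\in C).\tag{4}$$

*Step 2: reindexing.* For a sequence of integers $m(n)>n$, put $\Phi^m=(\Phi_{m(n)})_n$. The endomorphism $(a_n)\mapsto(a_{m(n)})$ of $A_\infty$ fixes $\iota(A)$ pointwise, so $[\Phi^m]=\iota_*\alpha$. Since $1-e_n\le1-e_{m(n)-1}$, the estimates (4) and (1) show that $\Phi^m$ contains $\sigma$. By Proposition 6, all the $\Phi^m$ are approximately unitarily equivalent.

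*Step 3: a homomorphism into $A$.* Let $(f_k)$ be dense in the unit ball of $C$. The unital completely positive maps $C\to A$ form a complete metric space under
$$d(\mu,\nu)=\sum_k2^{-k}\|\mu(f_k)-\nu(f_k)\|,$$
and unitary conjugation acts on it by isometries. Put $d_U(\mu,\nu)=\inf_u d(\operatorname{Ad}u\circ\mu,\nu)$.

The sequence $(\Phi_n)$ is Cauchy for $d_U$. Otherwise there would be $\eta>0$ and integers $m(n),m'(n)>n$ with $d_U(\Phi_{m(n)},\Phi_{m'(n)})\ge\eta$ for all $n$. As unitaries in $A_\infty$ lift, this contradicts Step 2.

Choose an increasing sequence $m(n)>n$ with $d_U(\Phi_{m(n)},\Phi_{m(n+1)})<2^{-n}$. Then choose unitaries $u_n$ inductively so that
$$d\big(\operatorname{Ad}u_n\circ\Phi_{m(n)},\ \operatorname{Ad}u_{n+1}\circ\Phi_{m(n+1)}\big)<2^{-n}.$$
These maps converge pointwise to a map $\phi:C\to A$, and $\iota\phi=\operatorname{Ad}u\circ\Phi^m$ for $u=(u_n)_n$.

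So $\phi$ is a unital homomorphism with $\iota_*[\phi]=\iota_*\alpha$, and Lemma 5(c) gives $KL(\phi)=\alpha$. As $\Phi^m$ contains $\sigma$, we have $\|\phi(f)\|\ge\|\sigma(f)\|=\|f\|$, so $\phi$ is injective. Finally, for $\tau\in T(A)$ we have $\tau(e_n)\to0$, and (2) gives
$$\tau(\phi(f))=\lim_n\tau(\Phi_{m(n)}(f))=\lim_n\tau(\sigma_n(f))=\lambda_\tau(f).$$
This proves (E). ∎
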